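\documentclass[12pt,a4paper,reqno]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks = true, citecolor = black]{hyperref}

\title[A density integral and $m$-rectifiability]{A density integral characterises $m$-rectifiability in the absence of segments}
\author{Claude}
\date{Autonomous unpublished manuscript}

\newcommand{\R}{\mathbb{R}}
\newcommand{\calA}{\mathcal{A}}
\newcommand{\calB}{\mathcal{B}}
\newcommand{\calH}{\mathcal{H}}
\newcommand{\calP}{\mathcal{P}}
\newcommand{\calR}{\mathcal{R}}
\newcommand{\calT}{\mathcal{T}}
\newcommand{\calW}{\mathcal{W}}
\newcommand{\spt}{\operatorname{spt}}
\newcommand{\diam}{\operatorname{diam}}
\newcommand{\dist}{\operatorname{dist}}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{thm}[equation]{Theorem}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{proposition}[equation]{Proposition}
\newtheorem{cor}[equation]{Corollary}
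\theoremstyle{definition}
\newtheorem{definition}[equation]{Definition}

\begin{document}

\begin{abstract}
M. Badger and R. Schul have characterised the Radon measures carried by Lipschitz curves. We solve the corresponding problem for Lipschitz images of $\R^{m}$, $m \geq 2$, for measures whose support has no line segments in its blow-ups. Such a measure $\mu$ is $m$-rectifiable if and only if
$$
I_{m}(x) = \int_{0}^{1} \frac{dr}{\mu(B(x,r))^{1/m}}
$$
is finite for $\mu$-a.e. $x$. Neither doubling nor absolute continuity is assumed, and the condition is sufficient without any hypothesis on the support. The quantitative form of the result is a two-sided traveling salesman theorem for Lipschitz images of subsets of $[0,1]^{m}$ in metric spaces. As an application, we determine exactly which compact sets consist of critical values of a $C^{k,\alpha}$ function on $[0,1]^{m}$.
\end{abstract}

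\maketitle

\section{Introduction}

A Borel measure $\mu$ on a metric space $(X,d)$ is $m$-rectifiable if there are sets $A_{i} \subset \R^{m}$ and Lipschitz maps $f_{i} \colon A_{i} \to X$, $i = 1,2,\ldots$, with
$$
\mu\Big(X \setminus \bigcup_{i} f_{i}(A_{i})\Big) = 0.
$$
It is purely $m$-unrectifiable if every such image $f(A)$ is $\mu$-null. A problem going back to P. Jones asks for a pointwise test which tells these two behaviours apart, for arbitrary Radon measures in $\R^{n}$; see the survey \cite{Ba1}. Under the assumption $\mu \ll \calH^{m}$ there is a rich theory, which includes the square function characterisation of Tolsa \cite{To} and Azzam--Tolsa \cite{AT}. For $m = 1$, that assumption was removed by M. Badger and R. Schul \cite{BS1,BS2,BS3}, who weighted the $\beta$-numbers of $\mu$ by the reciprocal of its density. H. Martikainen and T. Orponen \cite{MO} showed how delicate this is: the most natural quantity of this kind,
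$$
\int_{0}^{1} \beta_{2,\mu}^{2}(B(x,r)) \, \frac{dr}{\mu(B(x,r))},
$$
can be bounded on the support of a purely $1$-unrectifiable measure.

The one-dimensional theory rests on the traveling salesman theorem of Jones \cite{Jo}, and the lack of a counterpart for Lipschitz images of $[0,1]^{m}$ has been the main obstacle for $m \geq 2$. In this paper, we prove such a counterpart, and solve Jones' problem in every dimension, for sets and measures which do not contain approximate line segments. The test is the finiteness of
$$
I_{m}(x) := I_{m,\mu}(x) := \int_{0}^{1} \frac{dr}{\mu(B(x,r))^{1/m}} = \int_{0}^{1} \Big( \frac{r^{m}}{\mu(B(x,r))} \Big)^{1/m} \, \frac{dr}{r},
$$
and the sets in question are the following.

\begin{definition}[Segment-free sets]\label{free}
A set $E \subset X$ is \emph{$\eta$-segment-free}, $0 < \eta < 1$, if every chain $x_{0},\ldots,x_{N} \in E$ with $\max_{i} d(x_{i - 1},x_{i}) \leq \eta \, d(x_{0},x_{N})$ satisfies
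$$
\sum_{i = 1}^{N} d(x_{i - 1},x_{i}) \geq (1 + \eta) \, d(x_{0},x_{N}).
$$
The set is \emph{segment-free} if this holds for some $\eta$.
\end{definition}

Ultrametric spaces and self-similar sets with strong separation are segment-free. So are many connected sets, such as the von Koch curve, and so is $(X,d^{1/s})$ for \emph{every} metric space $(X,d)$ and every $s > 1$. Our main result reads as follows.

\begin{thm}\label{measures}
Let $m \geq 2$, and let $\mu$ be a Borel measure on a complete separable metric space $X$, finite on bounded sets. Write $G := \{x \in X : I_{m}(x) < \infty\}$.
\begin{itemize}
\item[(i)] The measure $\mu|_{G}$ is $m$-rectifiable.
\item[(ii)] If countably many segment-free sets cover $\mu$-almost all of $X$, then $\mu|_{X \setminus G}$ is purely $m$-unrectifiable.
\end{itemize}
The hypothesis of \textup{(ii)} holds if $X = \R^{n}$ and, for $\mu$-a.e. $x$, no blow-up of $\spt \mu$ at $x$ contains a non-trivial line segment.
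\end{thm}

For instance, a segment-free Cantor set in $\R^{m + 1}$ can carry a measure with $\mu(B(x,r)) \sim r^{m}(\log 1/r)^{a}$ for $x \in \spt \mu$ and small $r$. This measure is $m$-rectifiable if $a > m$, and purely $m$-unrectifiable otherwise. The weight $r^{m}/\mu(B(x,r))$, suggested by the case $m = 1$, would have predicted the threshold $a > 1$. The $m$th root in $I_{m}$ comes from the isoperimetric inequality in the domain of the maps.

Some hypothesis is needed in (ii), because $I_{m} \equiv \infty$ for Lebesgue measure on an $m$-plane. We do not characterise the $m$-rectifiability of arbitrary Radon measures. For those, we obtain the sufficient condition (i) and a weighted version of its converse, Corollary \ref{general}.

Here is what was known before. For $m = 1$ and $X = \R^{n}$, a dyadic version of (i) is in \cite{BS2}. For $m \geq 2$, Badger and Schul \cite{BS4} built Lipschitz maps by packing cubes, under a summability condition on the largest branching number and the largest diameter in each generation of a tree of sets. They used the maps to construct $m$-rectifiable doubling measures, and Badger \cite{Ba2} has since treated the endpoint cases. Balka and Keleti \cite{BK} showed that compact spaces of upper box dimension less than $m$ are Lipschitz images of subsets of $[0,1]^{m}$. The threshold $a = m$ had been seen for one family of Cantor sets in $\R^{3}$, with $m = 2$: as reported in \cite{BS4}, a construction is due to Badger and V. Vellis, and the obstruction is an unpublished result of G. Alberti and M. Cs\"ornyei.

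Theorem \ref{measures} is deduced from a quantitative statement about sets, which we prove first. For a non-empty compact metric space $E$, let $L_{m}(E)$ be the infimum of the Lipschitz constants of surjections $A \to E$ with $A \subset [0,1]^{m}$. Set
$$
M_{m}(E) := \inf_{\mu} \, \sup_{x \in E} \int_{0}^{\diam E} \frac{dr}{\mu(B(x,r))^{1/m}},
$$
where $\mu$ ranges over the Borel probability measures on $E$.

\begin{thm}\label{sets}
Let $m \geq 2$, and let $E$ be a non-empty compact metric space.
\begin{itemize}
\item[(i)] $L_{m}(E) \leq C(m) M_{m}(E)$.
\item[(ii)] If $E$ is $\eta$-segment-free, then $M_{m}(E) \leq C(m,\eta) L_{m}(E)$.
\end{itemize}
\end{thm}

If $E$ lies in a Hilbert space, Kirszbraun's theorem turns this into an estimate for the best Lipschitz map of the whole cube whose image covers $E$. The constants do not depend on an ambient dimension. Probabilists know $M_{m}(E)$ as the \emph{majorising measure} bound for processes with increments in $L^{m}$, see Talagrand \cite{Ta1} and Bednorz \cite{Be}. We borrow two devices from that theory: greedy partitions, and a duality argument going back to X. Fernique (see \cite{Ta2}).

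Segment-free spaces also arise in a classical question that makes no mention of them: how large can the set of critical values of a smooth function be? Yomdin \cite{Yo} found the sharp bound for its box dimension. For functions of one variable, Bates and Norton \cite{BN} gave a complete answer: with $s = k + \alpha$, a compact null set $K \subset \R$ consists of critical values of a $C^{k,\alpha}$ function on an interval exactly when the lengths $\ell_{i}$ of its gaps satisfy $\sum \ell_{i}^{1/s} < \infty$. Our third result gives a complete answer in several variables, where we are not aware of an earlier one.

\begin{thm}\label{sard}
Let $m \geq 2$ and $k,n \geq 1$ be integers, let $0 < \alpha \leq 1$, and write $s = k + \alpha$. For a non-empty compact set $K \subset \R^{n}$, the following are equivalent:
\begin{itemize}
\item[(i)] There is $f \in C^{k,\alpha}(\R^{m},\R^{n})$ with $K \subset f(\{z \in [0,1]^{m} : Df(z) = 0\})$.
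\item[(ii)] There is a Borel probability measure $\mu$ on $K$ with
$$
\sup_{x \in K} \int_{0}^{1} \frac{dr}{\mu(B(x,r^{s}))^{1/m}} < \infty.
$$
\end{itemize}
\end{thm}

\subsection{Notation} From now on $m \geq 2$. Balls $B(x,r)$ are open, cubes have sides parallel to the axes, $\ell(R)$ is the side-length of a cube $R$, and $|S|$ is the Lebesgue measure of $S \subset \R^{m}$. A \emph{blow-up} of a closed set $E \subset \R^{n}$ at $x$ is a local Hausdorff limit of sets $(E - x)/r_{j}$ with $r_{j} \to 0$. A map $a \colon E \to \R^{m}$ is \emph{expanding} if $|a(x) - a(y)| \geq d(x,y)$ for all $x,y \in E$. An expanding map into a cube of side-length $L$ shows that $L_{m}(E) \leq L$. We write $A \lesssim B$ if $A \leq CB$, where $C$ depends only on $m$, or in Section \ref{smooth} only on $m$, $n$ and $s$. Finally, $A \sim B$ stands for $A \lesssim B \lesssim A$.

\section{Proof of Theorem \ref{sets}}

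\subsection{Packing a tree into a cube}

The expanding map in (i) will be built from the top down, by dividing the available space among smaller and smaller pieces of $E$. The number of generations is unbounded, so we cannot afford to waste a fixed proportion of the space in each of them. Therefore a piece of $E$ will receive a family of cubes, and not a single cube.

\begin{definition}
Let $\calR$ be a family of disjoint open cubes in $\R^{m}$, with finite total volume $|\calR|$. We call $\calR$ \emph{thin} if, for every $t > 0$, fewer than $2^{m}$ of its cubes have side-length in $(t,2t]$. We call $\calR$ \emph{admissible} if it is the union of two thin families.
\end{definition}

For $r > 0$, let $\calR^{r}$ be obtained from $\calR$ by discarding the cubes $R$ with $\ell(R) \leq 2r$, and replacing each of the others by the concentric open cube of side-length $\ell(R) - 2r$. Put $C_{0} := m2^{m + 3}$.

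\begin{lemma}\label{families}
Let $\calR$ be admissible, with $|\calR| > 0$.
\begin{itemize}
\item[(a)] If $|\calR| = v_{1} + \ldots + v_{q}$ with $v_{i} > 0$, then there are admissible families $\calR_{1},\ldots,\calR_{q}$ with $|\calR_{i}| = v_{i}$, whose unions are disjoint subsets of $\bigcup \calR$.
\item[(b)] The family $\calR^{r}$ is admissible, and $|\calR^{r}|^{1/m} \geq |\calR|^{1/m} - C_{0}r$.
\end{itemize}
\end{lemma}

\begin{proof}
(a) By induction, it suffices to treat $q = 2$. First consider one cube $R$ and a number $\theta \in [0,1]$, and write $\theta = \sum_{j \geq 1} \theta_{j}2^{-mj}$ with $\theta_{j} \in \{0,\ldots,2^{m} - 1\}$. Starting from $R$, at step $j$ divide the current cube into $2^{m}$ equal open cubes. Put $\theta_{j}$ of them in a family $\calT_{1}$, put $2^{m} - 1 - \theta_{j}$ of them in a family $\calT_{2}$, and continue with the last one. The families $\calT_{1},\calT_{2}$ are thin, their volumes are $\theta|R|$ and $(1 - \theta)|R|$, and their cubes have side-length at most $\ell(R)/2$.

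Now write $\calR$ as a disjoint union of thin families $\calA$ and $\calB$. Either $v_{1} \leq |\calA|$ or $v_{2} \leq |\calB|$, and by symmetry we assume the former. List $\calA$ as $R_{1},R_{2},\ldots$ in order of non-increasing side-length, and choose $i$ with
$$
\sum_{j > i} |R_{j}| < v_{1} \leq \sum_{j \geq i} |R_{j}|.
$$
Split $R_{i}$ as above, with $|\calT_{1}| = v_{1} - \sum_{j > i} |R_{j}|$, and set
$$
\calR_{1} := \{R_{j} : j > i\} \cup \calT_{1}, \qquad \calR_{2} := \big(\{R_{j} : j < i\} \cup \calT_{2}\big) \cup \calB.
$$
No interval $(t,2t]$ contains both a number $\geq \ell(R_{i})$ and a number $\leq \ell(R_{i})/2$. Hence the family in parentheses is thin, and $\calR_{1},\calR_{2}$ are admissible.

(b) If $\ell(R) - 2r \in (t,2t]$, then $\ell(R) \in (t + 2r,2(t + 2r)]$. So thin families stay thin. With $V := |\calR|$, every side-length in $\calR$ is at most $V^{1/m}$. Since $m \geq 2$,
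$$
V - |\calR^{r}| \leq 2mr \sum_{R \in \calR} \ell(R)^{m - 1} \leq 2mr \cdot 2^{m + 1} \sum_{j \geq 0} (2^{-j}V^{1/m})^{m - 1} \leq C_{0}rV^{1 - 1/m}.
$$
The claim follows from $(1 - u)^{1/m} \geq 1 - u$ if $u := C_{0}rV^{-1/m} \leq 1$, and is trivial otherwise.
\end{proof}

\begin{lemma}\label{tree}
Let $F$ be a finite metric space. Let $\calP_{0} = \{F\},\calP_{1},\ldots,\calP_{N}$ be successively finer partitions of $F$, the last one into singletons. Let $\Delta_{k} > 0$ satisfy $\diam Q \leq \Delta_{k}$ for all $Q \in \calP_{k}$. Then there is a probability measure $\sigma$ on $F$ such that
$$
L_{m}(F) \leq C_{0} \sum_{k = 1}^{N} \Delta_{k - 1} \sum_{Q \in \calP_{k}} \sigma(Q)^{1 - 1/m}.
$$
\end{lemma}

\begin{proof}
Cells of different generations are regarded as distinct. For $Q \in \calP_{k}$, the symbol $Q'$ runs over the cells of $\calP_{k + 1}$ contained in $Q$. Define $t(Q) := 0$ for $Q \in \calP_{N}$, and
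$$
t(Q) := \Big( \sum_{Q'} (t(Q') + \Delta_{k})^{m} \Big)^{1/m}, \qquad Q \in \calP_{k}, \quad k < N.
$$
We claim that if $\calR$ is admissible and $|\calR|^{1/m} > C_{0}t(Q)$, then there is an expanding map $Q \to \bigcup \calR$. This is clear for $Q \in \calP_{N}$. Assume it for $\calP_{k + 1}$, and let $Q \in \calP_{k}$. Lemma \ref{families}(a) divides $\calR$ into admissible families $\calR_{Q'}$ with
$$
|\calR_{Q'}|^{1/m} > C_{0}(t(Q') + \Delta_{k}).
$$
By Lemma \ref{families}(b) and the induction hypothesis, each $Q'$ has an expanding map into $\bigcup (\calR_{Q'})^{\Delta_{k}}$. These sets are at mutual distance at least $\Delta_{k} \geq \diam Q$, so the maps combine to an expanding map of $Q$. This proves the claim. Applying it to a single cube gives $L_{m}(F) \leq C_{0}t(F)$.

Define $\sigma$ by $\sigma(F) = 1$ and $\sigma(Q') = \sigma(Q)(t(Q') + \Delta_{k})^{m}/t(Q)^{m}$ for $Q \in \calP_{k}$, $k < N$. Then
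$$
\sigma(Q)^{1 - 1/m}t(Q) = \sum_{Q'} \sigma(Q')^{1 - 1/m}(t(Q') + \Delta_{k}).
$$
Iterating this identity from $Q = F$ shows that $t(F)$ equals the double sum in the statement.
\end{proof}

\subsection{From a measure to a tree}

The next lemma stands in for a doubling hypothesis. Its proof is an iteration in the manner of De Giorgi.

\begin{lemma}\label{iteration}
Let $\mu$ be a probability measure on a finite metric space, and assume $\mu(B(y,r)) > 0$. Then there is an integer $i \geq 0$ such that
$$
\mu(B(y,r))^{1 - 1/m} \leq 8^{1 - i} \int_{B(y,2r)} \frac{d\mu(x)}{\mu(B(x,2^{-i - 1}r))^{1/m}}.
$$
\end{lemma}

\begin{proof}
Let $B_{i} := B(y,(2 - 2^{-i})r)$ and $a_{i} := \mu(B_{i})/\mu(B_{0})$. For $x \in B_{i}$ we have $B(x,2^{-i - 1}r) \subset B_{i + 1}$, so the integral is at least $\mu(B_{i})\mu(B_{i + 1})^{-1/m}$. If the lemma fails, then $a_{i + 1} > (8^{1 - i}a_{i})^{m}$ for all $i \geq 0$. Since $a_{0} = 1$ and $m \geq 2$, induction gives $a_{i} \geq 64^{i}$. This is impossible, because the sequence $(a_{i})$ is bounded.
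\end{proof}

We can now prove Theorem \ref{sets}(i). For later use, we allow the measure to live outside $E$.

\begin{proposition}\label{upper}
Let $E \subset X$ be non-empty and compact, and let $\nu$ be a Borel probability measure on $X$. Then
$$
L_{m}(E) \lesssim \Lambda := \sup_{x \in E} \int_{0}^{\diam E} \frac{dr}{\nu(B(x,r))^{1/m}}.
$$
\end{proposition}

\begin{proof}
Assume $0 < \Lambda < \infty$, the other cases being trivial. Let $F \subset E$ be finite, with at least two points, and let $\mu$ be the image of $\nu$ under a Borel nearest-point map $X \to F$. For $x \in F$, this map sends $B(x,r/2)$ into $B(x,r)$. Hence
$$
\int_{0}^{\diam F} \frac{dr}{\mu(B(x,r))^{1/m}} \leq 2\Lambda, \qquad x \in F.
$$
Let $r_{k} := 10^{-k}\diam F$. For fixed $i \geq 0$, the intervals $[2^{-i - 2}r_{k},2^{-i - 1}r_{k}]$ are disjoint, and so
\begin{equation}\label{discrete}
\sum_{k \geq 0} \frac{r_{k}}{\mu(B(x,2^{-i - 1}r_{k}))^{1/m}} \leq 2^{i + 3}\Lambda, \qquad x \in F.
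\end{equation}

We construct partitions $\calP_{k}$ of $F$, and a centre $y_{Q} \in Q$ for each cell, from the bottom up. Take $N$ so large that $F$ is $4r_{N}$-separated, and let $\calP_{N}$ consist of the singletons. Given $\calP_{k + 1}$, repeat the following step until all its cells have been used. Among the centres of the unused cells, pick a point $y$ maximising $\mu(B(y,r_{k}))$. Merge all unused cells whose centres lie in $B(y,4r_{k})$ into one cell $Q \in \calP_{k}$, and set $y_{Q} := y$. Note that $\calP_{0} = \{F\}$.

The centres of $\calP_{k}$ are $4r_{k}$-separated, so the balls $B(y_{Q},2r_{k})$, $Q \in \calP_{k}$, are disjoint. By induction, $d(x,y_{Q}) \leq 5r_{k}$ for $x \in Q \in \calP_{k}$. Moreover,
\begin{equation}\label{heavy}
w(Q) := \mu(B(y_{Q},r_{k})) \geq \mu(B(x,r_{k}/2)), \qquad x \in Q \in \calP_{k}.
\end{equation}
This is clear for $k = N$. If $k < N$ and $x \in Q' \in \calP_{k + 1}$, then $d(x,y_{Q'}) \leq r_{k}/2$, and $w(Q) \geq \mu(B(y_{Q'},r_{k}))$ by the choice of $y_{Q}$. This gives \eqref{heavy}.

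Apply Lemma \ref{tree} with $\Delta_{k} = 10r_{k}$. Whichever of $\sigma(Q)$ and $w(Q)$ is larger, we have
$$
\sigma(Q)^{1 - 1/m} \leq \sigma(Q)w(Q)^{-1/m} + w(Q)^{1 - 1/m}.
$$
For the first term, \eqref{heavy} and \eqref{discrete} give
$$
\sum_{k} r_{k} \sum_{Q \in \calP_{k}} \frac{\sigma(Q)}{w(Q)^{1/m}} \leq \int \sum_{k} \frac{r_{k}}{\mu(B(x,r_{k}/2))^{1/m}} \, d\sigma(x) \leq 8\Lambda.
$$
For the second, we use Lemma \ref{iteration}, the disjointness of the balls $B(y_{Q},2r_{k})$, and \eqref{discrete}:
\begin{align*}
\sum_{k} r_{k} \sum_{Q \in \calP_{k}} w(Q)^{1 - 1/m} & \leq \sum_{i \geq 0} 8^{1 - i} \int \sum_{k} \frac{r_{k}}{\mu(B(x,2^{-i - 1}r_{k}))^{1/m}} \, d\mu(x)\\
& \leq \sum_{i \geq 0} 8^{1 - i}2^{i + 3}\Lambda \lesssim \Lambda.
\end{align*}
Thus there is $L \lesssim \Lambda$ such that every finite subset of $E$ has an expanding map into $[0,L]^{m}$. By a diagonal argument, so does a countable dense subset of $E$. The inverse of that map is $1$-Lipschitz, and extends to the closure of its domain. The image of the extension is compact and dense in $E$, and therefore equals $E$.
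\end{proof}

\subsection{The isoperimetric estimate}

We turn to the lower bound for $L_{m}$. The domain of a Lipschitz map may be a null set, about which the isoperimetric inequality says nothing, so we begin by inflating it. The tool is Minty's parametrisation \cite{Mi} of the graph of a monotone map. G\'asp\'ar \cite{Ga} recently used the closely related proximal maps to solve Laczkovich's problem on mapping sets of positive measure onto cubes.

\begin{lemma}\label{inflate}
Let $K$ be a compact metric space with $L_{m}(K) < 1$, and let $\sigma$ be a Borel probability measure on $K$. Then there are a compact set $D \subset [0,2]^{m}$ and a $1$-Lipschitz map $g \colon D \to K$ such that $|g^{-1}(S)| \geq \sigma(S)$ for all Borel sets $S \subset K$.
\end{lemma}

\begin{proof}
Take a compact set $A \subset [0,1]^{m}$ and a $1$-Lipschitz surjection $f \colon A \to K$. Using a Borel right inverse of $f$, lift $\sigma$ to a probability measure $\tilde{\sigma}$ on $A$. By Brenier's theorem \cite{Br}, $\tilde{\sigma}$ is the image of Lebesgue measure on $[0,1]^{m}$ under the gradient $T$ of a convex function. Let $U \subset [0,1]^{m}$ be a Borel set of full measure on which $T$ is defined and takes values in $A$. Since $(z - z') \cdot (Tz - Tz') \geq 0$,
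$$
|(z + Tz) - (z' + Tz')|^{2} \geq |z - z'|^{2} + |Tz - Tz'|^{2}, \qquad z,z' \in U.
$$
Let $D$ be the closure of $\{z + Tz : z \in U\}$. Then $z + Tz \mapsto z$ and $z + Tz \mapsto f(Tz)$ extend to $1$-Lipschitz maps $h \colon D \to \R^{m}$ and $g \colon D \to K$. The set $h(g^{-1}(S))$ contains $\{z \in U : f(Tz) \in S\}$, which has measure $\sigma(S)$. As $h$ does not increase Lebesgue measure, the lemma follows.
\end{proof}

\begin{definition}[Gap numbers]
Let $E \subset X$ and $1 < p \leq 2$. For $x,x' \in E$, let $\rho(x,x')$ be the infimum of $\sum_{i} d(x_{i - 1},x_{i})^{p}$ over all finite chains in $E$ from $x$ to $x'$. For $y \in E$ and $r > 0$, put
$$
\gamma_{p,E}(y,r) := \min\Big\{1, \ \inf \frac{\rho(x,x')}{r^{p}} \Big\},
$$
where the infimum is over $x,x' \in E$ with $d(x,y) < r$ and $d(x',y) > 2r$, and $\inf \emptyset = \infty$.
\end{definition}

The function $\gamma_{p,E}$ is upper semicontinuous, hence Borel. The next estimate holds for arbitrary sets $E$.

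\begin{proposition}\label{iso}
Let $K \subset E$ be compact, let $\sigma$ be a Borel probability measure on $K$, and let $1 < p \leq 2$. Then
$$
\int \int_{0}^{\diam K} \gamma_{p,E}(y,r) \, \frac{\sigma(B(y,r))^{1 - 1/m}}{\sigma(B(y,8r))} \, dr \, d\sigma(y) \lesssim \frac{L_{m}(K)}{p - 1}.
$$
\end{proposition}

\begin{proof}
Both sides scale linearly with the metric. It therefore suffices to show that the left hand side is $\lesssim 1/(p - 1)$ when $L_{m}(K) < 1$. In that case $\diam K \leq \sqrt{m}$. Let $D$ and $g$ be as in Lemma \ref{inflate}, write $\delta(z) := \dist(z,D)$, and let $\pi \colon \R^{m} \to D$ be a Borel nearest-point map.

Fix $y \in \spt \sigma$ and $r > 0$, and abbreviate $\gamma := \gamma_{p,E}(y,r)$. For $x \in E$, define
$$
\phi(x) := \min\big\{\gamma r^{p}, \ \inf\{\rho(x,x') : x' \in E, \ d(x',y) > 2r\} \big\}.
$$
Then $0 \leq \phi \leq r^{p}$, $\phi = \gamma r^{p}$ on $E \cap B(y,r)$, and $\phi(x) = 0$ if $d(x,y) > 2r$. Since $\rho$ satisfies the triangle inequality,
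\begin{equation}\label{holder}
|\phi(x) - \phi(x')| \leq \rho(x,x') \leq d(x,x')^{p}.
\end{equation}
Our test function is
$$
u(z) := \max_{\zeta \in D} \big( \phi(g(\zeta)) - 8|z - \zeta|^{p} \big)_{+}, \qquad z \in \R^{m}.
$$
It is Lipschitz and compactly supported, and $u \geq \gamma r^{p}$ on $g^{-1}(B(y,r))$. We claim that, for a.e. $z$,
\begin{equation}\label{gradient}
|\nabla u(z)| \leq 32 \, \delta(z)^{p - 1} \, 1_{\{\delta < r\}}(z) \, 1_{B(y,4r)}(g(\pi(z))).
\end{equation}

Let $z$ be a point of differentiability. If $u(z) = 0$, then $\nabla u(z) = 0$. Otherwise, let $\zeta$ attain the maximum, and write $t := |z - \zeta| \geq \delta(z)$. The $C^{1}$ function $\phi(g(\zeta)) - 8|\cdot - \, \zeta|^{p}$ touches $u$ from below at $z$, so $|\nabla u(z)| = 8pt^{p - 1}$. Comparing $\zeta$ with the competitor $\pi(z)$, and using \eqref{holder},
$$
8t^{p} - 8\delta(z)^{p} \leq \phi(g(\zeta)) - \phi(g(\pi(z))) \leq |\zeta - \pi(z)|^{p} \leq (2t)^{p} \leq 4t^{p}.
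$$
Thus $t \leq 2\delta(z)$, and $|\nabla u(z)| \leq 32\delta(z)^{p - 1}$. Also, $u(z) > 0$ forces $t < r$ and $d(g(\zeta),y) \leq 2r$. Consequently $\delta(z) < r$ and $d(g(\pi(z)),y) \leq 2r + 2t < 4r$. This proves \eqref{gradient}.

The isoperimetric inequality, in the form $\|u\|_{m/(m - 1)} \lesssim \|\nabla u\|_{1}$, and Lemma \ref{inflate} now give
$$
\gamma_{p,E}(y,r) \, \sigma(B(y,r))^{1 - 1/m} \lesssim r^{-p} \int_{\{\delta < r\}} \delta(z)^{p - 1} \, 1_{B(y,4r)}(g(\pi(z))) \, dz.
$$
We divide by $\sigma(B(y,8r))$ and integrate in $y$ and $r$. For every $x \in K$,
$$
\int_{B(x,4r)} \frac{d\sigma(y)}{\sigma(B(y,8r))} \leq 1,
$$
because $B(y,8r) \supset B(x,4r)$ in the domain of integration. By Fubini's theorem, the left hand side of the proposition is
$$
\lesssim \int_{\{0 < \delta < \sqrt{m}\}} \delta(z)^{p - 1} \int_{\delta(z)}^{\infty} \frac{dr}{r^{p}} \, dz = \frac{|\{0 < \delta < \sqrt{m}\}|}{p - 1} \lesssim \frac{1}{p - 1}. \qedhere
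$$
\end{proof}

\subsection{Conclusion of the proof}

On a segment-free set, the gap numbers are bounded from below. This is a form of Laakso's characterisation of snowflake spaces, see \cite{TW}. We include the short proof.

\begin{lemma}\label{snow}
If $E$ is $\eta$-segment-free, then there are $p \in (1,2]$ and $c \in (0,1)$, depending only on $\eta$, such that
\begin{equation}\label{chain}
\sum_{i = 1}^{N} d(x_{i - 1},x_{i})^{p} \geq c \, d(x_{0},x_{N})^{p} \quad \text{for all chains } x_{0},\ldots,x_{N} \in E.
\end{equation}
Conversely, a set satisfying \eqref{chain} for some $p > 1$ and $c > 0$ is segment-free.
\end{lemma}

\begin{proof}
Choose $p \in (1,2]$ with $(\eta/2)^{p - 1}(1 + \eta/2) \geq 1$, and let $c := (\eta/2)^{p}$. We use induction on $N$, and write $b := d(x_{0},x_{N})$. If some step has length at least $\eta b/2$, then \eqref{chain} is clear; this covers $N = 1$. Otherwise, cut the chain into consecutive blocks, ending a block as soon as the distance from its first point is at least $\eta b/2$, or the chain ends. Let $b_{j}$ be the distance between the endpoints of the $j$th block. Then $b_{j} < \eta b$ for all $j$, and $b_{j} \geq \eta b/2$ except possibly for the last block. Definition \ref{free} gives $\sum b_{j} \geq (1 + \eta)b$, and hence
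$$
\sum_{j} b_{j}^{p} \geq (\eta b/2)^{p - 1}(1 + \eta/2)b \geq b^{p}.
$$
Since $b_{j} < b$, each block has fewer than $N$ steps. Applying the induction hypothesis to the blocks proves \eqref{chain}.

Conversely, \eqref{chain} shows that a chain with steps at most $\eta b$ has length at least $c\eta^{1 - p}b$, which is at least $2b$ if $\eta$ is small.
\end{proof}

It follows that closures and bi-Lipschitz images of segment-free sets are segment-free. It also follows that $(X,d^{1/s})$ is segment-free for $s > 1$, since there \eqref{chain} holds with $p = s$ and $c = 1$.

\begin{proof}[Proof of Theorem \ref{sets}\textup{(ii)}]
Assume $0 < L_{m}(E) < \infty$, the other cases being trivial. With $p$ and $c$ from Lemma \ref{snow}, we have $\gamma_{p,E} \geq c$. Let $F \subset E$ be finite, with at least two points. For a probability measure $\sigma$ with $\spt \sigma = F$, write
$$
P_{\sigma}(y) := \int_{0}^{\diam F} \frac{dr}{\sigma(B(y,r))^{1/m}} < \infty, \qquad y \in F.
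$$
Fix $y \in F$, and let $v(r) := \sigma(B(y,r))$. Treating separately the cases $v(8r) \geq 16^{m}v(r)$ and $v(8r) < 16^{m}v(r)$, we find
$$
8v(8r)^{-1/m} \leq \tfrac{1}{2}v(r)^{-1/m} + 8 \cdot 16^{m} \, \frac{v(r)^{1 - 1/m}}{v(8r)}.
$$
Integrate over $0 < r < \diam F$. The left hand side gives at least $P_{\sigma}(y)$, so the first term on the right can be absorbed. Proposition \ref{iso}, with $K = F$, then yields
\begin{equation}\label{average}
\int P_{\sigma} \, d\sigma \leq \Lambda := C(m,\eta)L_{m}(E).
\end{equation}

Next we show that $\max_{F} P_{\sigma} < 3\Lambda$ for some $\sigma$. Since $t \mapsto t^{-1/m}$ is convex, so is the set
$$
\{h \in \R^{F} : h \geq P_{\sigma} \text{ for some probability measure $\sigma$ with } \spt \sigma = F\}.
$$
If our claim failed, this set would be disjoint from the open convex set $\{h : \max_{F} h < 3\Lambda\}$. A separating functional has non-negative coefficients, so there would be a probability measure $\tau$ on $F$ with $\int P_{\sigma} \, d\tau \geq 3\Lambda$ for all $\sigma$. Choosing $\sigma \geq \tau/2$ contradicts \eqref{average}.

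Finally, take finite sets $F_{1} \subset F_{2} \subset \ldots$ with dense union in $E$, and measures $\sigma_{j}$ on $F_{j}$ as in the previous paragraph. After passing to a subsequence, $\sigma_{j}$ converges weakly to a probability measure $\mu$ on $E$. Given $x \in E$, pick $x_{j} \in F_{j}$ with $x_{j} \to x$. Then $\limsup_{j} \sigma_{j}(B(x_{j},r)) \leq \mu(B(x,2r))$ for all $r > 0$, and Fatou's lemma gives
$$
\int_{0}^{\diam E} \frac{dr}{\mu(B(x,2r))^{1/m}} \leq 3\Lambda.
$$
Hence $M_{m}(E) \leq 6\Lambda$.
\end{proof}

\section{Proof of Theorem \ref{measures}}

\subsection{The rectifiable part}

The function $I_{m}$ is Borel. By inner regularity, $\mu$-almost all of $G$ is covered by countably many compact sets $K$ such that $\mu(K) > 0$, $\diam K \leq 1$, and $I_{m}$ is bounded on $K$. Let $U$ be the open $1$-neighbourhood of such a set. Proposition \ref{upper}, with $\nu = \mu|_{U}/\mu(U)$, gives
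$$
L_{m}(K) \lesssim \mu(U)^{1/m} \sup_{K} I_{m} < \infty.
$$
This proves (i).

\subsection{The purely unrectifiable part}

Since $X$ is complete, every Lipschitz image of a subset of $\R^{m}$ is covered by countably many compact sets with finite $L_{m}$. We intersect these with the closures of the segment-free sets in (ii). Thus it suffices to prove that $I_{m} < \infty$ at $\mu$-a.e. point of a non-empty compact segment-free set $K$ with $L_{m}(K) < \infty$.

By Theorem \ref{sets}(ii), there is a probability measure $\nu$ on $K$ with $I_{m,\nu}(x) < \infty$ for all $x \in K$. For $t > 0$, let
$$
H_{t} := \{x \in K : \mu(B(x,5r)) < t\nu(B(x,r)) \text{ for some } 0 < r < 1\}.
$$
The $5r$-covering theorem gives countably many disjoint balls $B(x_{i},r_{i})$ satisfying this inequality, such that the balls $B(x_{i},5r_{i})$ cover $H_{t}$. So the outer $\mu$-measure of $H_{t}$ is at most $t\sum_{i} \nu(B(x_{i},r_{i})) \leq t$. Hence $\mu$-a.e. $x \in K$ lies outside $H_{t}$ for some $t > 0$, and then
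$$
I_{m,\mu}(x) \leq 5t^{-1/m}I_{m,\nu}(x) < \infty.
$$
This proves (ii).

\subsection{Measures in Euclidean space}

Let $X = \R^{n}$. For $j \geq 2$, let $E_{j}$ be the set of $x \in \spt \mu$ with the following property: every chain $x = x_{0},\ldots,x_{N}$ in $\spt \mu$, with $r := |x_{0} - x_{N}| \in (0,1/j]$ and with steps at most $r/j$, has length at least $(1 + 1/j)r$. Subsets of $E_{j}$ with diameter at most $1/j$ are $(1/j)$-segment-free. So $\bigcup_{j} E_{j}$ is a countable union of segment-free sets.

Suppose that $x \in \spt \mu$ belongs to no $E_{j}$. For each $j$, take a chain violating the property, with $r = r_{j}$, and apply the map $z \mapsto (z - x)/r_{j}$. We get polygonal paths from the origin to the unit sphere, with lengths tending to $1$ and steps tending to $0$. Along a subsequence, their vertex sets converge to a segment of length $1$, and this segment is contained in a blow-up of $\spt \mu$ at $x$. The last assertion of Theorem \ref{measures} follows, and the theorem is proved. \qed

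\medskip

When segments are present, Proposition \ref{iso} still gives a necessary condition.

\begin{cor}\label{general}
Let $\mu$ be any $m$-rectifiable Radon measure in $\R^{n}$, and let $1 < p \leq 2$. Then, for $\mu$-a.e. $x$,
$$
\int_{0}^{1} \gamma_{p,\spt \mu}(x,r) \, \frac{\mu(B(x,r))}{\mu(B(x,8r))} \, \frac{dr}{\mu(B(x,r))^{1/m}} < \infty.
$$
\end{cor}

\begin{proof}
The measure is carried by countably many compact sets $K \subset \spt \mu$ with $\mu(K) > 0$ and $L_{m}(K) < \infty$. The claim is trivial at atoms, so we may assume $\diam K > 0$. Apply Proposition \ref{iso} to $\sigma = \mu|_{K}/\mu(K)$, and recall that $\mu(K \cap B(x,r))/\mu(B(x,r)) \to 1$ as $r \to 0$, for $\mu$-a.e. $x \in K$.
\end{proof}

\section{Proof of the smooth case: Theorem \ref{sard}}\label{smooth}

In this section, $L_{m}$ and $M_{m}$ are computed in the metric $|x - y|^{1/s}$ on $\R^{n}$. Condition (ii) says that $M_{m}(K) < \infty$. Since $s > 1$, the metric is segment-free, so Theorem \ref{sets} shows that (ii) is equivalent to $L_{m}(K) < \infty$. In other words, (ii) holds if and only if there are a set $A \subset [0,1]^{m}$, a map $g \colon A \to \R^{n}$ and a constant $C$ with
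\begin{equation}\label{flat}
K \subset g(A) \quad \text{and} \quad |g(a) - g(b)| \leq C|a - b|^{s}, \quad a,b \in A.
\end{equation}

If \eqref{flat} holds, we may take $A$ compact. Whitney's extension theorem \cite[Chapter VI, Theorem 4]{St} then extends $g$ to a $C^{k,\alpha}$ map whose derivatives of orders $1,\ldots,k$ vanish on $A$. Thus (ii) implies (i).

For the converse, we have to deal with critical points where some higher derivative does not vanish. We use the following theorem of Yomdin \cite{Yo}; see also \cite{YC}.

\begin{lemma}[Yomdin]\label{yomdin}
Let $P$ be a real polynomial of degree at most $k$ on $\R^{m}$, let $B$ be a ball of radius $r$, and let $\tau > 0$. Then $P(\{z \in B : |\nabla P(z)| \leq \tau\})$ can be covered by $N(m,k)$ intervals of length $\tau r$.
\end{lemma}

Assume (i). After a cut-off, and dilations of the domain and the target, we may suppose that the derivatives of $f$ of orders $1,\ldots,k$ are bounded by $1$, that $D^{k}f$ has $\alpha$-H\"older constant at most $1$, and that $K \subset f(\Sigma)$, where
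$$
\Sigma := \{z \in [0,1)^{m} : Df(z) = 0\}.
$$
Consider the continuous function
$$
\lambda(z) := \max_{1 \leq j \leq k} |D^{j}f(z)|^{1/(s - j)} \in [0,1].
$$
By Taylor's formula,
\begin{equation}\label{taylor}
|f(z') - f(z)| \lesssim (\lambda(z) + |z - z'|)^{s}, \qquad z,z' \in \R^{m}.
\end{equation}
Let $\calW$ be the family of maximal half-open dyadic cubes $Q \subset [0,1)^{m}$ such that $\lambda > \ell(Q)$ on $Q$. These cubes partition $[0,1)^{m} \setminus Z$, where $Z := \{z \in [0,1)^{m} : \lambda(z) = 0\}$. The unit cube is not in $\calW$, so the parent of each $Q \in \calW$ contains a point $z_{Q}$ with $\lambda(z_{Q}) \leq 2\ell(Q)$. Let $K_{Q}$ be the closure of $f(\Sigma \cap Q)$. By \eqref{taylor},
\begin{equation}\label{location}
|x - f(z_{Q})| \lesssim \ell(Q)^{s}, \qquad x \in K_{Q}.
\end{equation}

\begin{lemma}\label{local}
If $Q \in \calW$ and $K_{Q} \neq \emptyset$, then $L_{m}(K_{Q}) \lesssim \ell(Q)$.
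\end{lemma}

\begin{proof}
We first show that $\Sigma$ is porous in $Q$. Let $R \subset Q$ be a dyadic cube, and suppose that $\Sigma$ meets all the dyadic subcubes of $R$ of side-length $2^{-J}\ell(R)$. Fix $z \in R$, and let $P$ be the Taylor polynomial of $Df$ at $z$ of degree $k - 1$. Then $|P| \lesssim \ell(R)^{s - 1}$ on $\Sigma \cap R$. The equivalence of norms on polynomials of bounded degree gives
\begin{equation}\label{markov}
\sup_{R} |D^{i}P| \lesssim \ell(R)^{-i}\sup_{R} |P|, \qquad i \geq 0.
\end{equation}
In particular, $\sup_{R} |P| \leq \sup_{\Sigma \cap R} |P| + C2^{-J}\sup_{R} |P|$. Fix $J \geq 1$ so that $C2^{-J} \leq 1/2$. Then $\sup_{R} |P| \lesssim \ell(R)^{s - 1}$, and \eqref{markov} yields $|D^{j}f(z)| \lesssim \ell(R)^{s - j}$ for $1 \leq j \leq k$. Consequently $\ell(Q) < \lambda(z) \leq C_{1}\ell(R)$, with $C_{1} \lesssim 1$.

So, whenever $\ell(R) \leq \ell(Q)/C_{1}$, at least one of the $2^{Jm}$ subcubes of $R$ misses $\Sigma$. Define $\epsilon > 0$ by $2^{J(m - \epsilon)} = 2^{Jm} - 1$. Iterating, we see that $\Sigma$ meets $\lesssim 2^{j(m - \epsilon)}$ of the dyadic cubes $R \subset Q$ with $\ell(R) = 2^{-j}\ell(Q)$, for every $j \geq 0$.

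For such a cube $R$, let $T$ be the Taylor polynomial of $f$ of degree $k$ at a point of $R$. Then $|f - T| \lesssim \ell(R)^{s}$ on $R$, and $|DT| \lesssim \ell(R)^{s - 1}$ on $\Sigma \cap R$. Lemma \ref{yomdin}, applied to each component of $T$, covers $f(\Sigma \cap R)$ by $\lesssim 1$ closed sets of Euclidean diameter $\lesssim \ell(R)^{s}$.

We now use the metric $|x - y|^{1/s}$. We have shown that, for some $C_{2} \lesssim 1$ and all $j \geq 0$, the set $K_{Q}$ is covered by $\lesssim 2^{j(m - \epsilon)}$ balls of radius $C_{2}2^{-j}\ell(Q)$ centred in $K_{Q}$. Let $\nu_{j}$ be the uniform probability measure on the centres, and let $\nu$ be the probability measure proportional to $\sum_{j} 2^{-j\epsilon/2}\nu_{j}$. Then
$$
\nu(B(x,C_{2}2^{-j}\ell(Q))) \gtrsim 2^{-j(m - \epsilon/2)}, \qquad x \in K_{Q}, \quad j \geq 0.
$$
Since $\diam K_{Q} \lesssim \ell(Q)$ by \eqref{location}, Proposition \ref{upper} gives
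$$
L_{m}(K_{Q}) \lesssim \ell(Q) \sum_{j \geq 0} 2^{-j\epsilon/(2m)} \lesssim \ell(Q). \qedhere
$$
\end{proof}

By Lemma \ref{local}, for each $Q \in \calW$ there are a set $A_{Q}$, contained in the concentric cube of side-length $\ell(Q)/2$, and a surjection $g_{Q} \colon A_{Q} \to K_{Q}$ with $|g_{Q}(a) - g_{Q}(b)| \lesssim |a - b|^{s}$. Let
$$
A := Z \cup \bigcup_{Q \in \calW} A_{Q},
$$
and define $g := f$ on $Z$ and $g := g_{Q}$ on $A_{Q}$. Then $g(A) \supset f(\Sigma) \supset K$.

It remains to check the inequality in \eqref{flat} for points $a,b \in A$ which do not lie in a common set $A_{Q}$. Put $(z_{a},\ell_{a}) := (z_{Q},\ell(Q))$ if $a \in A_{Q}$, and $(z_{a},\ell_{a}) := (a,0)$ if $a \in Z$. In both cases, using \eqref{location} in the first,
$$
|g(a) - f(z_{a})| \lesssim \ell_{a}^{s}, \qquad |a - z_{a}| \lesssim \ell_{a}, \qquad \lambda(z_{a}) \leq 2\ell_{a},
$$
and likewise for $b$. The set $A_{Q}$ is at distance at least $\ell(Q)/4$ from the complement of $Q$, so $\ell_{a},\ell_{b} \leq 4|a - b|$. By \eqref{taylor},
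$$
|g(a) - g(b)| \lesssim \ell_{a}^{s} + \ell_{b}^{s} + (\lambda(z_{a}) + |z_{a} - z_{b}|)^{s} \lesssim |a - b|^{s}.
$$
This establishes \eqref{flat}, and Theorem \ref{sard} follows. \qed

\end{document}
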